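# Sturm's theorem and the Euler characteristic of iterated links

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCrory and Parusiński proved that the Euler characteristic of the iterated link of $k$ algebraic subsets of a real algebraic set is divisible by $2^k$ and generically constant modulo $2^{k+1}$. We derive this from Sturm's theorem, through an identity that expresses a one-variable Euler integral as half the jump in a number of real roots.

## Introduction

The link of a point in a real algebraic set $X$ has even Euler characteristic, by a theorem of Sullivan [Su]. Coste and Kurdyka [CK1] found a refinement along an irreducible algebraic subset $Y$: for $x,x'$ outside a proper algebraic subset of $Y$,
$$\chi(lk_x(Y;X))\equiv\chi(lk_{x'}(Y;X))\pmod 4 .$$
McCrory and Parusiński [MP1, Theorem 2.8] extended both results to iterated links of $k$ algebraic subsets, with $2^k$ and $2^{k+1}$ in place of $2$ and $4$.

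Their first proof uses the monodromy of a complex Milnor fibration over a torus. Their second [MP2] uses resolution of singularities and duality for constructible functions. Resolution can be replaced by the theorem that the Euler characteristic of the fibres of a polynomial map is a sum of signs of polynomials. That theorem was obtained from the Eisenbud–Levine formula in [PS1], from Morse theory in [CK2], and from a version of the Hermite–Sylvester theorem in [PS2]; see the survey [MP3].

We also use sums of signs, but obtain them from the following observation. Let $p$ be a polynomial in one variable, and let $w$ be a positive polynomial of larger degree. For small $s>0$, the graph of $sw$ crosses each positive arch of the graph of $p$ exactly twice. So, if $N$ denotes the number of distinct real roots,
$$\int_{\mathbf R}\operatorname{sgn}p\;d\chi_c=-\tfrac12\bigl(N(sw-p)-N(-sw-p)\bigr).$$
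For a suitable fixed $w$, the Sturm sequence of the generic polynomial computes the right-hand side for every $p$ of lower degree. Multiple roots and vanishing coefficients of $p$ need no separate treatment, and there is no stratification of the parameter space or induction on its dimension. The same operation, taking half of a jump, then supplies each factor $2$ in the theorem. We need no complexification, resolution, Morse theory, quadratic forms or duality operator.

Section 1 contains the whole arithmetic argument. Section 2 applies it to iterated links and to the alternating sums in which [MP1] states the theorem.

The results themselves are known, and so are several of the steps. Lemma 1.1 comes from [PS1, Lemma 6.5] and [MP3, §3]. Getting evenness from a family that is empty for negative parameters is a standard proof of Sullivan's theorem [MP3, §1]. As I recall them, Coste's notes [Co2] also integrate sums of signs one variable at a time by counting roots. What I have not seen elsewhere is the identity above and the resulting proof of Proposition 1.2.

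## 1. The Euler characteristic of fibres and Sturm's theorem

### 1.1. Sums of signs

A *sum of signs* is a function $\mathbf R^m\to\mathbf Z$ of the form $\operatorname{sgn}g_1+\dots+\operatorname{sgn}g_l$, where the $g_j$ are real polynomials. Such functions form a ring and are preserved by polynomial substitutions. Two examples are
$$\mathbf 1_{\{g=0\}}=1-\operatorname{sgn}(g^2),\qquad 2\cdot\mathbf 1_{\{g\ge0\}}=2+\operatorname{sgn}g-\operatorname{sgn}(g^2). \tag{1.1}$$
For a sum of signs $\varphi(t,s)$ on $\mathbf R^m\times\mathbf R$, define the *half-jump*
$$\partial\varphi(t)=\tfrac12\bigl(\varphi(t,0^+)-\varphi(t,0^-)\bigr).$$
A property holds *generically* on an irreducible algebraic set $T$ if it holds outside a proper algebraic subset $Z$. Such a subset satisfies $\dim Z<\dim T$.

**Lemma 1.1.**

(i) *If $\varphi$ is a sum of signs, so is $\partial\varphi$.*

(ii) *A sum of signs is generically constant modulo $2$ on every irreducible algebraic set $T$.*

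*Proof.* (i) By additivity we may take $\varphi=\operatorname{sgn}\sum_j a_j(t)s^j$. For small $s\neq0$ the lowest nonzero term determines the sign, so
$$\partial\varphi=\sum_{j\text{ odd}}\operatorname{sgn}a_j\prod_{i<j}\mathbf 1_{\{a_i=0\}}.$$

(ii) Discard the $g_j$ that vanish identically on $T$. By irreducibility, the product of the others is generically nonzero on $T$. Where it is nonzero, each of them contributes $\pm1$. ∎

### 1.2. Euler integrals and real roots

We write $\chi$ for the ordinary Euler characteristic. We write $\chi_c$ for the additive Euler characteristic of semi-algebraic sets, which is $(-1)^d$ on an open $d$-cell and equals $\chi$ on compact sets. The Euler integral is defined by $\int\sum n_j\mathbf 1_{A_j}\,d\chi_c=\sum n_j\chi_c(A_j)$. It satisfies Fubini's theorem: an integral over $\mathbf R^n$ may be computed one variable at a time. These are standard consequences of cell decomposition [vdD, Ch. 4], [V].

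The Sturm sequence of a nonconstant $q\in\mathbf R[y]$ is $q_0=q$, $q_1=q'$, $q_{i+1}=-\operatorname{rem}(q_{i-1},q_i)$, stopped at its last nonzero term. Sturm's theorem [BCR, §1.2] says that $N(q)$ is the number of sign changes of this sequence at $-\infty$ minus the number at $+\infty$. Equivalently, if $a_i$ is the leading coefficient of $q_i$,
$$N(q)=\sum_{\deg q_{i-1}-\deg q_i\text{ odd}}\operatorname{sgn}(a_{i-1}a_i).$$

Fix $d\ge1$, and let $V_d$ be the space of real polynomials of degree at most $d$. Compute the Sturm sequence of $c_0+c_1y+\dots+c_dy^d$ over the field $\mathbf R(c_0,\dots,c_d)$. Let $G$ be the product of the numerators and denominators of all the nonzero coefficients occurring in the divisions. Then $G$ is a nonzero polynomial on $V_d$, and the computation specializes to every $q$ with $G(q)\ne0$. Since $\operatorname{sgn}(u/v)=\operatorname{sgn}(uv)$, there is a sum of signs $\nu$ on $V_d$ such that
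$$N(q)=\nu(q)\quad\text{whenever }G(q)\neq0. \tag{1.2}$$

**Proposition 1.2.** *If $\varphi(t,y)$ is a sum of signs on $\mathbf R^m\times\mathbf R^n$, then $\int\varphi(t,y)\,d\chi_c(y)$ is a sum of signs on $\mathbf R^m$.*

*Proof.* By Fubini and additivity we may assume that $n=1$ and $\varphi=\operatorname{sgn}p$. Write $p_t=p(t,\cdot)$, and let $b_\pm(t)$ be the number of components of $\{\pm p_t>0\}$. These components are open intervals, so the integral equals $b_-(t)-b_+(t)$.

Take an even $d\geq 2$ larger than $\deg_y p$. The everywhere positive polynomials of degree $d$ form a nonempty open subset of $V_d$. Choose one of them, $w$, at which the top homogeneous part of $G$ does not vanish, and consider the sum of signs
$$\psi(t,s)=\nu(sw-p_t).$$

Fix any $t$. By the choice of $w$, the polynomial $s\mapsto G(sw-p_t)$ is nonzero. Hence, by (1.2), for small $s\ne0$ the value $\psi(t,s)$ is the number of solutions of $p_t/w=s$.

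On each component of $\{p_t>0\}$, the rational function $p_t/w$ is positive, tends to $0$ at both ends, and has finitely many critical points. It therefore takes each sufficiently small positive value exactly twice there: once before its first critical point and once after its last. The same holds for negative values on the components of $\{p_t<0\}$. Thus $\psi(t,0^\pm)=2b_\pm(t)$. (If $p_t=0$, both sides vanish.)

So the integral equals $-\partial\psi$, which is a sum of signs by Lemma 1.1(i). ∎

### 1.3. Families over an orthant

The value of a function *for $0<s_r\ll\dots\ll s_1\ll1$* means its iterated limit $\lim_{s_1\to0^+}\cdots\lim_{s_r\to0^+}$, all other variables being fixed.

**Proposition 1.3.** *Let $A\subset\mathbf R^m\times\mathbf R^r\times\mathbf R^n$, $r\ge1$, be a set whose fibre $A_{t,s}\subset\mathbf R^n$ is empty whenever some $s_i$ is negative. Let $e(t)$ be the value of $\chi_c(A_{t,s})$ for $0<s_r\ll\dots\ll s_1\ll1$.*

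(i) *If $A$ is algebraic, then $e$ is $2^r$ times a sum of signs.*

(ii) *If $A$ is defined by polynomial equations and one polynomial inequality $g\ge0$, then $e$ is $2^{r-1}$ times a sum of signs.*

*Proof.* (i) By (1.1) and Proposition 1.2, $\varphi(t,s)=\chi_c(A_{t,s})$ is a sum of signs. It vanishes for $s_r<0$, so its limit as $s_r\to0^+$ is $2\,\partial\varphi$, the half-jump being taken in $s_r$. By Lemma 1.1(i), $\partial\varphi$ is again a sum of signs, and it vanishes whenever one of $s_1,\dots,s_{r-1}$ is negative. Repeating this step, we gain a factor $2$ for each $s_i$.

(ii) By (1.1), the same argument applies to $2\chi_c(A_{t,s})$. ∎

### 1.4. The congruence modulo 4

As a first application we recover the result of [CK1]. It is not needed in Section 2.

Let $Y\subset X\subset\mathbf R^n$ be algebraic sets, with $Y$ irreducible. For a nonsingular point $x$ of $Y$, let $N_x$ be the affine normal space to $Y$ at $x$. The link $lk_x(Y;X)$ is the intersection of $X\cap N_x$ with a small sphere centred at $x$.

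**Theorem 1.4** (Coste–Kurdyka). *The number $\chi(lk_x(Y;X))$ is even, and it is generically constant modulo $4$ on $Y$.*

*Proof.* Let $h_1,\dots,h_l$ generate the ideal of $Y$. Consider the algebraic set of all $(x,s,y)$ such that
$$y\in X,\qquad |y-x|^2=s,\qquad \operatorname{rank}\bigl(y-x,\nabla h_1(x),\dots,\nabla h_l(x)\bigr)\le n-\dim Y.$$
Its fibre over $(x,s)$ is empty for $s<0$. It is $lk_x(Y;X)$ when $x$ is a nonsingular point of $Y$ and $s>0$ is small. Apply Proposition 1.3(i) and Lemma 1.1(ii). ∎

## 2. Ordered families of subsets

### 2.1. Iterated links

Let $X\subset\mathbf R^n$ be a closed semi-algebraic set, and let $\mathcal X=(X_1,\dots,X_k)$, $k\ge0$, be an ordered family of closed semi-algebraic subsets. They need not be nested. Choose continuous semi-algebraic functions $f_i\ge0$ on $X$ with zero sets $X_i$. The *iterated link* (for compact $X$) and its *localization at $x$* are
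$$lk(\mathcal X;X)=X\cap\{f_1=\delta_1,\dots,f_k=\delta_k\},$$
$$\widetilde{lk}_x(\mathcal X;X)=X\cap B(x,\varepsilon)\cap\{f_1=\delta_1,\dots,f_k=\delta_k\},$$
where $B(x,\varepsilon)$ is the closed ball and $0<\delta_k\ll\dots\ll\delta_1\ll\varepsilon\ll1$.

Put $X_0=\emptyset$, $X_{k+1}=X$ and $U_i=X_i\setminus X_{i-1}$. For $I\subset\{1,\dots,k+1\}$ put $U_I=\bigcup_{i\in I}U_i$. As in [MP1, §2.4], and without assuming $X$ compact, define
$$\Delta(\mathcal X,X)=\sum_I(-1)^{|I|+1}\chi(U_I),\qquad 
\Delta_x(\mathcal X,X)=\sum_I(-1)^{|I|+1}\chi\bigl(U_I\cap S(x,\varepsilon)\bigr),$$
where $S(x,\varepsilon)$ is a small sphere centred at $x$.

The next lemma is formula (2.4) of [MP1]. It serves only to translate these sums into links. We keep the induction on $k$ used there, and do the inductive step by a cell count that applies to non-nested families. We use the triangulation theorem for functions [Co1, Theorem 4.5] (see also [Sh]): a compact semi-algebraic set has a finite triangulation, compatible with finitely many given semi-algebraic subsets, in which a given continuous semi-algebraic function is affine on each simplex.

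**Lemma 2.1.** *If $X$ is compact, then $\Delta(\mathcal X,X)=\chi(lk(\mathcal X;X))$.*

*Proof.* Suppose first that $X$ has a finite regular cell decomposition such that

(a) for each closed cell $\sigma$, the sets $\sigma\cap X_i$ are totally ordered by inclusion;

(b) each $U_I$ deformation retracts onto the union of the closed cells it contains.

By (b),
$$\Delta(\mathcal X,X)=\sum_\sigma(-1)^{\dim\sigma}\sum_{I:\ \sigma\subset U_I}(-1)^{|I|+1}.$$
If $\sigma$ misses some $U_i$, the inner sum cancels on pairing $I$ with $I\cup\{i\}$. Otherwise (a) forces $\sigma\cap X_0\subsetneq\dots\subsetneq\sigma\cap X_{k+1}$. The nonempty sets $\sigma\cap U_i$ then partition $\sigma$, and only $I=\{1,\dots,k+1\}$ occurs. Hence
$$\Delta(\mathcal X,X)=\sum_{\sigma\text{ meets every }U_i}(-1)^{\dim\sigma-k}. \tag{2.1}$$

The lemma is trivial for $k=0$. For $k\ge1$, let $L=f_1^{-1}(\delta_1)$ and $\mathcal L=(X_2\cap L,\dots,X_k\cap L)$. By induction it suffices to show that $\Delta(\mathcal X,X)=\Delta(\mathcal L,L)$ for small $\delta_1>0$. We compute both sides by (2.1).

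Triangulate $X$ so that the $X_i$ are subcomplexes and $f_1$ is affine on each simplex, and pass to the barycentric subdivision. Order the vertices of each new simplex $\sigma$ by increasing dimension of the old simplices of which they are the barycentres. Each $\sigma\cap X_i$ is spanned by an initial segment of the vertices, which gives (a). It also follows that a point lies in the same sets $X_i$ as the last vertex at which it has a nonzero barycentric coordinate. So we get (b) by shrinking to zero the coordinates at the vertices outside $U_I$, rescaling to keep the sum equal to $1$.

Now take $\delta_1$ smaller than every positive value of $f_1$ at a vertex. A simplex $\sigma$ meets $L$ exactly when both $\sigma'=\sigma\cap X_1$ and the opposite face $\sigma''$ are nonempty. The polytopes $\sigma\cap L$, of dimension $\dim\sigma-1$, form a cell decomposition of $L$, and it inherits (a). The segment from $a\in\sigma'$ to $b\in\sigma''$ crosses $L$ once, at a point lying in the same sets $X_i$ as $b$. This identifies $\sigma\cap L$ with $\sigma'\times\sigma''$, compatibly with faces. Applying the above retraction to $b$, with $a$ fixed, gives (b) for $(\mathcal L,L)$.

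Finally, if $\sigma$ meets all of $U_1,\dots,U_{k+1}$, then each of the disjoint sets $\sigma\cap U_i$ contains a vertex. For $i\ge2$ this vertex lies in $\sigma''$, so $\sigma\cap L$ meets $U_2,\dots,U_{k+1}$. The converse holds because a simplex meeting $L$ meets $U_1=X_1$. Thus the sums (2.1) for $(\mathcal X,X)$ and $(\mathcal L,L)$ agree term by term. ∎

Applied to $X\cap B(x,\varepsilon)$, the lemma also shows that $\chi(\widetilde{lk}_x(\mathcal X;X))$ does not depend on the choice of the $f_i$.

### 2.2. The theorem of McCrory and Parusiński

Let $\pi:\mathbf R^n\to\mathbf R^m$ be the standard projection. For $t\in\mathbf R^m$, let $X_t$ and $\mathcal X_t$ be obtained by intersecting $X$ and the members of $\mathcal X$ with $\pi^{-1}(t)$.

**Theorem 2.2** ([MP1, Theorem 2.8]). *Let $\mathcal X=(X_1,\dots,X_k)$, $k\ge0$, be any ordered family of algebraic subsets of an algebraic set $X\subset\mathbf R^n$, not necessarily compact.*

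(i) *The numbers $\Delta(\mathcal X,X)$, $\Delta_x(\mathcal X,X)$ and $\chi(\widetilde{lk}_x(\mathcal X;X))$ are divisible by $2^k$, for every $x\in X$.*

(ii) *On each irreducible algebraic set $Y\subset X$, the functions $\Delta_x(\mathcal X,X)$ and $\chi(\widetilde{lk}_x(\mathcal X;X))$ of $x$ are generically constant modulo $2^{k+1}$.*

(iii) *On each irreducible algebraic set $T\subset\mathbf R^m$, the function $\Delta(\mathcal X_t,X_t)$ of $t$ is generically constant modulo $2^{k+1}$.*

*Proof.* We show that each of the three functions in (ii) and (iii) is $2^k$ times a sum of signs. Then (ii) and (iii) follow from Lemma 1.1(ii). Statement (i) is immediate, since $\Delta(\mathcal X,X)$ is the case $m=0$ of $\Delta(\mathcal X_t,X_t)$.

Let $f_i$ be the sum of the squares of a set of equations for $X_i$. We apply Proposition 1.3, with the $k+1$ variables $s_0,\dots,s_k$, to the set defined by
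$$y\in X,\qquad f_1(y)=s_1,\ \dots,\ f_k(y)=s_k$$
and one of the following conditions:

1. $|y-x|^2\le s_0$, with parameter $x$;
2. $|y-x|^2=s_0$, with parameter $x$;
3. $\pi(y)=t$ and $s_0^2|y|^2\le s_0$, with parameter $t$.

In each case there is at most one inequality, and the fibre is empty if some $s_i$ is negative. Hence the function $e$ of Proposition 1.3 is $2^k$ times a sum of signs. It remains to identify $e$. For $s_0>0$ the fibres are compact, so $\chi_c=\chi$ on them.

In case 1, $e(x)=\chi(\widetilde{lk}_x(\mathcal X;X))$ by definition.

In case 2, Lemma 2.1 applied to $X\cap S(x,\sqrt{s_0})$ gives $e(x)=\Delta_x(\mathcal X,X)$.

In case 3, Lemma 2.1 shows that $e(t)$ is the value of $\Delta$ for the family induced on $X_t\cap B(0,R)$, where $R=s_0^{-1/2}$ is large. By Hardt's theorem [BCR, Theorem 9.3.2], the function $|y|$ on any semi-algebraic set $W$ is a trivial fibration over $[R,\infty)$ for large $R$. So $W$ deformation retracts onto $W\cap B(0,R)$. Taking $W=U_I\cap\pi^{-1}(t)$ for each $I$ gives $e(t)=\Delta(\mathcal X_t,X_t)$. ∎

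*Remark 2.3.* (a) Formula (2.5) in the arXiv version of [MP1] identifies $\Delta_x(\mathcal X,X)$ with $\chi(\widetilde{lk}_x(\mathcal X;X))$. With the definitions as printed, these numbers can differ. For a line $X_1$ in $X=\mathbf R^2$ and $x\in X_1$, they are $4$ and $2$. By Lemma 2.1, the identity becomes correct if the sphere in the definition of $\Delta_x$ is replaced by the ball. Theorem 2.2 covers both readings. Case 2 of the proof involves no inequality, so $\Delta_x$ as printed is even divisible by $2^{k+1}$.

(b) The proof uses polynomials throughout. It does not address the extension to analytic sets mentioned in the closing remark of [MP1, §2.6].
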